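# Diffusive bounds and Einstein relation for a driven disordered chain coupled to hard-core bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and rate equations have suggested that a particle on a strongly disordered chain, coupled to itinerant hard-core bosons, stays subdiffusive and becomes Stark localized in a strong field. We prove that at infinite temperature and weak coupling neither effect survives at long times. For every disorder strength, every field $F\neq0$ and every sufficiently small fixed coupling $g$, the full quantum evolution obeys $cg^2t\le\langle x^2(t)\rangle_F\le Ct/F^2$ at all large times. An exact high-temperature Einstein relation transfers these bounds to the drift. The lower bound also holds at $F=0$ when the particle hopping is small. No Markov or golden-rule approximation is made.

---

*Introduction–* Anderson localization [1] is an interference effect, and its fate in the presence of other degrees of freedom is the central question of many-body localization [2]. A recurring observation in strongly disordered chains is subdiffusion, $\langle x^2(t)\rangle\propto t^\gamma$ with $\gamma<1$ [3]. Simulations can rarely decide whether it is transient or permanent.

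A minimal model is a single particle in a random potential, coupled to itinerant hard-core bosons (HCB) [4]. Prelovšek, Bonča and Mierzejewski argued that its subdiffusion is persistent [5]. In Ref. [6] they added a constant field $F$ and tested the generalized Einstein relation (GER) between drift and spread. Using exact diagonalization and rate equations, they found a common exponent $\gamma<1$ for both quantities. It decreased with $F$ and vanished at strong fields. Both papers left open whether a more accurate treatment would restore normal diffusion.

Existing theory does not settle this. Noise-induced subdiffusion has been argued to be transient [7], and diffusion in a random potential has been proved for Markovian noise and Lindblad baths [8]. For Hamiltonian dynamics without disorder, diffusion has been proved with an independent reservoir on each site, together with the Einstein relation at weak force [9], and with a common phonon field in $d\ge3$ [10]. Known lower bounds for closed chains [11] need an overlap of the current with special conserved quantities.

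In this Letter we treat the Hamiltonian of Ref. [6] itself. It is disordered and one-dimensional, and all sites share one non-Gaussian bath. We show that $\gamma=1$ for any nonzero field and any disorder strength, provided the coupling is weak. The coupling stays fixed as $t\to\infty$.

*Model and method–* On the infinite chain, let $H=H_p+H_b+gV$, where

$$
\begin{aligned}
H_p&=-t_h\sum_j\big(|j{+}1\rangle\langle j|+{\rm h.c.}\big)+\sum_jh_jn_j-Fx,\\
H_b&=\omega_0\sum_ja_j^\dagger a_j-t_b\sum_j\big(a_{j+1}^\dagger a_j+{\rm h.c.}\big),\qquad V=\sum_jn_j\sigma_j .
\end{aligned}\tag{1}
$$

Here $n_j=|j\rangle\langle j|$, $x=\sum_jjn_j$, $\sigma_j=a_j+a_j^\dagger$, and $t_h,t_b,g>0$. The $h_j$ are independent and uniform in $[-W,W]$. We use only that they are bounded and stationary. The disorder average is $\mathbb E$.

Let $\tau$ be the infinite-temperature state of the HCB. We work in its GNS representation and put ${\rm Tr}={\rm tr}_{\rm particle}\otimes\tau$. The full evolution is $\alpha_t(A)=e^{iHt}Ae^{-iHt}$, while $A(t)$ denotes evolution at $g=0$. The displacement $\Delta_t=\alpha_t(x)-x$ has norm at most $2t_h|t|$. The spread of a particle started at the origin is

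$$
M_F(t)=\langle x^2(t)\rangle_F=\mathbb E\,{\rm Tr}\,(n_0\Delta_t^2).\tag{2}
$$

To define the drift, prepare a ring of $L$ sites in its undriven Gibbs state at inverse temperature $\beta$. Switch on $F$ as a Peierls phase, and let $\langle x(t)\rangle_{F,\beta}$ be the disorder-averaged integrated current. Its high-temperature coefficient is

$$
X_F(t)=\lim_{L\to\infty}\partial_\beta\langle x(t)\rangle_{F,\beta}\big|_{\beta=0}.
$$

*Results–* **Theorem.**

(i) *For all parameters and times, $X_F(t)=\frac F2M_F(t)$.*

(ii) *For all parameters with $F\ne0$, $M_F(t)\le C(1+t)/F^2$, with $C$ independent of $F$ and $t$.*

(iii) *Fix $t_h,t_b,\omega_0,W$ and $F\neq0$. There are $g_0,c,C'>0$ such that*

$$
M_F(t)\ge c\,g^2t\qquad\text{for all }0<g<g_0,\ \ t\ge C'/g.\tag{3}
$$

*The same holds at $F=0$ if $t_h$ is below a threshold $t_*(t_b,\omega_0,W)>0$.*

Thus, for $F\neq0$ and $g<g_0$, both the spread and $X_F(t)/F$ lie between two positive multiples of $t$ at large times. The main result is (iii). Part (ii) follows from energy conservation and is proved in Sec. VI of the Supplemental Material.

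Part (i) is the high-temperature form of the work fluctuation relations [12], and its proof is short. Let $H_t$ be the ring Hamiltonian with the Peierls phase, $U$ its propagator, $\Delta$ the integrated current, and ${\rm tr}_L$ the normalized trace. Then $U^\dagger H_tU=H_0+F\Delta$. For $L\ge3$, neither ${\rm tr}_LH_t$ nor ${\rm tr}_LH_t^2$ depends on the phase. For $F\ne0$ this gives ${\rm tr}_L\Delta=0$ and

$$
\partial_\beta\langle\Delta\rangle_\beta\big|_{0}=-{\rm tr}_L(H_0\Delta)=\tfrac F2\,{\rm tr}_L\Delta^2 .
$$

The case $F=0$ follows by continuity. At fixed $t$, the Lieb–Robinson bound [13] allows the limit $L\to\infty$. A gauge transformation then identifies the limit of $\mathbb E\,{\rm tr}_L\Delta^2$ with Eq. (2).

*Bath correlations–* The rates of Refs. [5,6] use a free-fermion correlation function, which vanishes at frequencies above $\omega_0+2t_b$. However, $\sigma_j$ carries a Jordan–Wigner string. Its exact infinite-temperature correlation function is known [14]:

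$$
\tau\big(\sigma_j(t)\sigma_{j'}\big)=\delta_{jj'}\Phi(t),\qquad\Phi(t)=e^{-t_b^2t^2}\cos\omega_0t.\tag{4}
$$

The Fourier transform

$$
\hat\Phi(\omega)=\frac{\sqrt\pi}{2t_b}\sum_\pm e^{-(\omega\pm\omega_0)^2/4t_b^2}\tag{5}
$$

is positive everywhere. The HCB can therefore absorb any energy already at order $g^2$. This removes the mechanism behind the singular rates, but a golden-rule calculation does not control $t\to\infty$ at fixed $g$. For that we need an operator identity.

*Dynamics via asymptotic fields–* Let $P_r$ project the particle onto $|x|<r$. Let $\mathfrak M_r$ be the algebra of operators $B=P_rBP_r$ that act only on bosons at $|j|<r$, with $\mathfrak M_0=\{0\}$. We call $B$ *local* if each norm

$$
|B|_m=\sup_{r\ge0}\,(1+r)^m\,{\rm dist}(B,\mathfrak M_r)\tag{6}
$$

is bounded uniformly in the disorder and in $g<g_0$. Let $\bar B$ be the sum of all translates of $B$, with the disorder translated too. It is bounded, because translates of an element of $\mathfrak M_r$ by multiples of $2r$ have orthogonal supports. The symbol $O(s^{-\infty})$ means a bound $C_m(1+s)^{-m}$ for every $m$, with the same uniformity.

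**Proposition.** *Under the assumptions of (iii), there are a local projection $\tilde n_0$ with ${\rm Tr}\,\tilde n_0=1$ and local operators $\xi^{\rm in},\xi^{\rm out}$ such that*

$$
g(\tilde n_1-\tilde n_0)=\xi^{\rm in}+\xi^{\rm out},\tag{7}
$$

*where $\tilde n_1$ is the translate of $\tilde n_0$ by one site. For $s\ge0$, and for $A=x$ or $A=\bar B$ with $B$ local,*

$$
{\rm Tr}\big[\alpha_{-s}(A)\,\xi^{\rm in}\big]=O(s^{-\infty}),\qquad
{\rm Tr}\big[\alpha_{s}(A)\,\xi^{\rm out}\big]=O(s^{-\infty}).\tag{8}
$$

So the gradient of a dressed density splits into a part uncorrelated with the past and a part uncorrelated with the future. This is a Hamiltonian counterpart of the forward–backward martingale decomposition of Lyons and Zheng [15]. The two parts are commutators with incoming and outgoing HCB wave packets. They are constructed in Secs. I–V of the Supplemental Material.

We now deduce Eq. (3). On bounded translation-covariant operators, define the positive functional $\langle A\rangle=\mathbb E\,{\rm Tr}(n_0A)$. Stationarity of the disorder gives $\langle A\bar B\rangle=\mathbb E\,{\rm Tr}(AB)$. The translates of $\alpha_{-t}(n_0)$ sum to $1$, so $\langle\alpha_t(A)\rangle=\langle A\rangle$. Put

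$$
\Xi_t=\int_0^t\alpha_s\big(\bar\xi^{\rm in}\big)\,ds .
$$

By Eq. (8) with $A=(\bar\xi^{\rm in})^\dagger$, the integrand has an integrable autocorrelation function. Hence

$$
\langle\Xi_t^\dagger\Xi_t\rangle\le Ct.\tag{9}
$$

A translation shifts $x$ by one and changes the field term only by a constant. Therefore, for every $s$,

$$
\mathbb E\,{\rm Tr}\big[\alpha_s(x)(\tilde n_1-\tilde n_0)\big]=\mathbb E\,{\rm Tr}\,\tilde n_1=1 .
$$

For $0\le s\le t$, Eqs. (7) and (8) now give

$$
\begin{aligned}
\big\langle\Delta_t\,\alpha_s(\bar\xi^{\rm in})\big\rangle
&=\mathbb E\,{\rm Tr}\big[\alpha_{t-s}(x)\xi^{\rm in}\big]-\mathbb E\,{\rm Tr}\big[\alpha_{-s}(x)\xi^{\rm in}\big]\\
&=g+O\big((t-s)^{-\infty}\big)+O(s^{-\infty}).
\end{aligned}
$$

Thus $\langle\Delta_t\Xi_t\rangle=gt+O(1)$. As in Mazur-type bounds [11], we finish with the Cauchy–Schwarz inequality. For $t\ge C'/g$,

$$
M_F(t)=\langle\Delta_t^2\rangle\ge\frac{|\langle\Delta_t\Xi_t\rangle|^2}{\langle\Xi_t^\dagger\Xi_t\rangle}\ge\frac{(gt/2)^2}{Ct},
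$$

which is Eq. (3).

*Conclusions–* At weak coupling, the driven particle has $\gamma=1$ for every disorder strength and field. The high-temperature GER holds exactly when the spread is measured in the field, so the drift grows linearly as well. Without a field, subdiffusion is excluded for small $t_h$, which includes arbitrarily large $W/t_h$.

The threshold $g_0$ depends on the other parameters and is not explicit. The lower bound therefore makes no claim about the value $g=t_h=1$ simulated in Ref. [6]. Heuristically, the Gaussian tail in Eq. (5) suggests very long transients at large $W$ or $F$, which would look like subdiffusion or localization. We have not proved that $M_F(t)/t$ converges. Finite temperatures, and $F=0$ with general $t_h$, also remain open.

---

# Supplemental Material

Sections I and II construct the asymptotic fields. Section III proves an approximation property of the free HCB chain. Sections IV and V prove Eqs. (7) and (8), and Sec. VI proves the upper bound. Norms are operator norms unless stated otherwise. All estimates are uniform over potentials with $|h_j|\le W$.

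## I. Propagation bounds

Local operators form a $*$-algebra. For local $B$, let $B_r$ be a best approximation in $\mathfrak M_r$. On $\mathfrak M_r$ the trace norm is at most $2r$ times the operator norm. Telescoping shows that $B-B_r$, $x(B-B_r)$ and $(B-B_r)x$ are $O(r^{-\infty})$ in trace norm.

**Light cone.** Regard the particle as the one-particle sector of a second hard-core species. The Lieb–Robinson bound [13] compares $\alpha_t$ with the evolution truncated to $|j|<R$. It gives

$$
{\rm dist}\big(\alpha_t(B),\mathfrak M_R\big)\le Cr\|B\|\,e^{v_0|t|-(R-r)},\qquad B\in\mathfrak M_r.\tag{S1}
$$

The constants do not depend on on-site terms.

**The particle is slow.** We claim

$$
\|e^{\pm x}e^{-iHt}e^{\mp x}\|\le Ce^{u|t|},\tag{S2}
$$

where one may always take $u=2t_h\sinh1$, and for $F\neq0$ one may take $u=C_0g$. It follows that the amplitude to travel a distance $d$ is at most $Ce^{u|t|-d}$.

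It suffices to prove (S2) uniformly on finite chains. The first value of $u$ bounds the anti-Hermitian part of $e^{\pm x}He^{\mp x}$. For the second, put $\Theta=e^{\mp H_p/F}e^{\mp x}$. Since

$$
\|e^{\lambda x}(H_p+Fx)e^{-\lambda x}\|\le W+2t_h\cosh1\qquad(|\lambda|\le1),
$$

the imaginary-time Dyson series bounds both $\Theta$ and $\Theta^{-1}$ by $e^{(W+2t_h\cosh1)/|F|}$. Hence $e^{\pm x}e^{-iH_pt}e^{\mp x}=\Theta^{-1}e^{-iH_pt}\Theta$ is bounded by a constant $C_0$ for all $t$. Because $V$ commutes with $x$ and $\|V\|=1$, the Dyson series in $g$ gives the bound $C_0e^{C_0g|t|}$.

**Wave packets.** Let $d_j$ be the Jordan–Wigner fermions of the HCB, and put $\psi(f)=\sum_j(f_jd_j^\dagger+\bar f_jd_j)$. Then $\{\psi(f),\psi(f')\}=2\,{\rm Re}\langle f,f'\rangle$. We call a boson operator even or odd according to its sign under $a_j\to-a_j$. The bilinears $\psi(f)\psi(f')$ generate the even operators. If $f$ and $f'$ are supported in an interval, so is their bilinear.

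Let $\mathcal S_\pm$ be the packets whose Fourier transforms are smooth and compactly supported in $0<\pm q<\pi$. Let $\mathcal G_\pm$ be the unital algebra generated by bilinears with both packets in $\mathcal S_\pm$. These two algebras commute and are invariant under the free evolution. Together they generate an algebra $\mathcal G$.

The group velocity is $2t_b\sin q$. Suppose that all packets in $G\in\mathcal G_+$ have speeds above $v>0$. By nonstationary phase, for $s,a\ge0$ and up to an error $O((s+a)^{-\infty})$,

$$
G(\mp s)\ \text{ is supported in }\ vs-a<\pm j<3t_bs+a.\tag{S3}
$$

For $\mathcal G_-$, replace $j$ by $-j$.

## II. Asymptotic fields

Fix finitely many packets with speeds above $v$. Assume $g\le1$ and

$$
u\le v/2.\tag{S4}
$$

We use the standard Møller construction [16]. For $G\in\mathcal G$ built from these packets, put $G_s=\alpha_s(G(-s))$. Then

$$
\frac{dG_s}{ds}=igY_s,\qquad Y_s=\alpha_s\big([V,G(-s)]\big),\qquad\|Y_s\|\le2\|G\|.
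$$

By (S3), $[V,G(-s)]P_{v|s|}=O(|s|^{-\infty})$. Combining this with (S2) gives

$$
\|Y_sP_r\|+\|P_rY_s\|=O(|s|^{-\infty})\qquad\text{for }r\le v|s|/4.\tag{S5}
$$

So the strong limits $G^{\rm in}=\lim_{s\to-\infty}G_s$ and $G^{\rm out}=\lim_{s\to+\infty}G_s$ exist and have norm at most $\|G\|$. Write $G^{\rm in/out}=G+g\,\delta^{\rm in/out}$.

Call a bounded operator $N$ a *multiplier* if for each $m$ there are $m'$ and $C$, independent of $g$ and of the disorder, with $|NB|_m+|BN|_m\le C|B|_{m'}$. Multipliers form a $*$-algebra. It contains $\mathcal G$ and all local operators.

**Lemma 1.** *(a) $\delta^{\rm in}$ and $\delta^{\rm out}$ are multipliers.*

*(b) After multiplication by a fixed $P_r$ on either side, the following limits hold in norm as $g\to0$:*

$$
\delta^{\rm in}\to-i\int_{-\infty}^0[V(s),G]\,ds,\qquad\delta^{\rm out}\to i\int_0^\infty[V(s),G]\,ds .
$$

*(c) For $G\in\mathcal G_\pm$ and $a\ge0$, both $\delta^{\rm in}\,1(\pm x\ge a)$ and $\delta^{\rm out}\,1(\mp x\ge a)$ are $O(a^{-\infty})$.*

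*Proof.* (a) Let $B\in\mathfrak M_r$ with $\|B\|\le1$. By (S5), the integral of $Y_sB$ can be cut at $|s|=4r/v$, with error $O(r^{-\infty})$. Hence $\|\delta B\|\le Cr$. In the remaining range of $s$,

$$
Y_sB=\alpha_s\big([V,G(-s)]\,\alpha_{-s}(B)\big)
$$

lies within $O(r^{-\infty})$ of $\mathfrak M_{Cr}$, by (S1) and (S3). Telescoping a general local $B$ gives $|\delta B|_m\le C_m|B|_{m+3}$. The product $B\delta$ is treated in the same way.

(b) Use $\|\alpha_s(A)-A(s)\|\le2g|s|\,\|A\|$, and dominate the integral by (S5).

(c) Take $G\in\mathcal G_+$ and $s\le0$. Up to $O((|s|+a)^{-\infty})$, the operator $G(-s)$ is supported in $j<-v|s|+a/2$. By (S2), the amplitude to reach this region from $x\ge a$ is at most $Ce^{-(v|s|+a)/2}$. Now integrate over $s$. The other cases follow by reversing the direction of space or time. ∎

A single asymptotic field is not local, since its packets meet the particle wherever it is. A suitable product of two commutators is local. Write $z=(j,t)$, $|z|=|j|+|t|$, $\int dz=\sum_j\int dt$, $\sigma(z)=\sigma_j(t)$ and $n(z)=n_j(t)$. For $G_\pm,G'_\pm\in\mathcal G_\pm$, define

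$$
b(z)=\big[[\sigma(z),G_+],G_-\big],\qquad b'(z)=\big[[\sigma(z),G'_+],G'_-\big].
$$

The order of the two commutators is irrelevant. Every distant point $z$ is far from either the right-moving or the left-moving packets. So (S3) gives $b(z),b'(z)=O(|z|^{-\infty})$. For a kernel $k(z,z')$ whose values are boson operators, put

$$
Z[k]=\iint n(z)n(z')\,k(z,z')\,dz\,dz'.
$$

**Lemma 2.** *Let $G\in\mathcal G$, $K=g^{-1}[G_+^{\rm in},G_-^{\rm out}]$ and $K'=g^{-1}[G_-'^{\,\rm in},G_+'^{\,\rm out}]$. Then $Z=-G^{\rm in}KK'$ is local. As $g\to0$, it converges in norm to $Z[k]$ with $k=G\,b(z)b'(z')$.*

*Proof.* Since $[G_+,G_-]=0$,

$$
K=[\delta_+^{\rm in},G_-]+[G_+,\delta_-^{\rm out}]+g[\delta_+^{\rm in},\delta_-^{\rm out}].\tag{S6}
$$

So $K$ is a multiplier, and likewise $K'$. In particular $\|Kn_j\|$, $\|n_jK'\|$ and $|Kn_jK'|_m$ grow at most polynomially in $|j|$.

The operators $G_\pm$ commute with $x$, and $g\delta_\pm$ are uniformly bounded. Lemma 1(c) therefore gives $Kn_j=O(j^{-\infty})$ for $j\ge0$. Applied to $K'^\dagger$, it gives $n_jK'=O(|j|^{-\infty})$ for $j\le0$. Thus $Kn_jK'=O(|j|^{-\infty})$ in both directions. Since $|B|_m^2\le\|B\|\,|B|_{2m}$, the series $KK'=\sum_jKn_jK'$ converges in every norm (6), uniformly in $g$. Hence $Z$ is local.

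By Lemma 1(b), the first two terms of (S6) supply the two halves of the time axis, and the third is negligible on $n_j$. This gives $Kn_j\to-i\int n(z)b(z)\,dz\;n_j$, and similarly for $n_jK'$. Sum over $j$, and use $G^{\rm in}B=GB+O(g)$ for local $B$. ∎

## III. Approximation property of hard-core bosons

Let $\mathcal K$ be the linear span of the kernels $G\,b(z)b'(z')$, over all choices of packets. Equip kernels with the norm

$$
\|k\|=\iint(1+|t|)(1+|t'|)\,\|k(z,z')\|\,dz\,dz'.
$$

The rule $[A,G]G'=[A,GG']-G[A,G']$ moves elements of $\mathcal G_\pm$ to the left of $b$ and $b'$. So $\mathcal K$ contains every kernel $G\,b(z)\,G'\,b'(z')\,G''$ with $G,G',G''\in\mathcal G$.

**Lemma 3.** *The closure of $\mathcal K$ contains every scalar kernel of finite norm.*

This statement involves only $t_b$ and $\omega_0$.

*Proof. Step 1: if $k\in\mathcal K$, then $\tau(k)$ lies in the closure.* The values of $k$ are even, and $\mathcal S_+\oplus\mathcal S_-$ is dense in $\ell^2$. We can therefore approximate $k$ by a kernel whose values are even polynomials in finitely many $\psi(e_i^\pm)$, $i\ge1$. Here the $e_i^\pm\in\mathcal S_\pm$ are orthonormal for the real scalar product.

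Add one more orthonormal packet $e_0^\pm$ to each family. Average over conjugation by the finite group generated by the unitaries $\psi(e_i^\pm)\psi(e_0^\pm)$. Each nonconstant monomial anticommutes with a generator, so the average acts as $\tau$ on these polynomials. The average is also a contraction that preserves $\mathcal K$. This proves Step 1.

*Step 2: irreducibility.* Let $\mathcal H$ be the completion of the odd boson operators in the scalar product $\tau(A^\dagger A')$. Let $\mathfrak N$ be the von Neumann algebra on $\mathcal H$ generated by the maps $A\mapsto GAG'$ with $G,G'\in\mathcal G$. We show that $\mathfrak N$ contains all bounded operators.

Let $S$ multiply $f_j$ by $+1$ for $j\ge0$ and by $-1$ for $j<0$. A string that passes over an odd operator anticommutes with it. Hence, for odd $A$ and unit vectors $f_n,f_n'$ tending weakly to zero,

$$
A\,\psi(f_n)\psi(f'_n)-\psi(Sf_n)\psi(Sf'_n)\,A\to0.\tag{S7}
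$$

Let $f'_n$ be a fixed unit packet in $\mathcal S_+$, translated by $n$ sites to the right. Then $Sf_n'-f_n'\to0$. Let $\hat f_n(q)=\sqrt n\,\varphi(nq)$, where $\varphi\ge0$ is a normalized smooth bump supported in $(1,2)$. Split $Sf_n=p_n+m_n$ into its parts with positive and negative momenta.

Off the diagonal, $S$ has the momentum kernel $[\pi(1-e^{-i(q-q')})]^{-1}$. So the overlap of $Sf_n$ with $\hat f_n(-q)$ tends in modulus to

$$
\frac1\pi\iint\frac{\varphi(p)\varphi(p')}{p+p'}\,dp\,dp'>0 .
$$

Thus $\|m_n\|$ stays away from zero for large $n$. Equation (S7) becomes

$$
\psi(m_n)\psi(f_n')A=A\,\psi(f_n)\psi(f_n')-\psi(p_n)\psi(f_n')A+o(1).
$$

The two explicit terms on the right are uniformly bounded maps in $\mathfrak N$, applied to $A$. Take any $e_\pm\in\mathcal S_\pm$ and multiply on the left by

$$
\|m_n\|^{-2}\,\psi(e_-)\psi(m_n)\,\psi(e_+)\psi(f_n'),
$$

which lies in the norm closure of $\mathcal G$. The left side becomes $\psi(e_-)\psi(e_+)A$. Letting $n\to\infty$, we find that $\mathfrak N$ contains left multiplication by the mixed bilinears, and hence by all even operators. The map $A\mapsto A^\dagger$ gives the same conclusion for right multiplication.

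Every odd operator has the form $E\sigma_0$ with $E$ even. For an even unitary $U$, the map

$$
E\sigma_0\mapsto UEU^\dagger\sigma_0=U(E\sigma_0)(\sigma_0U^\dagger\sigma_0)
$$

is therefore in $\mathfrak N$. The averages of Step 1 then put the rank-one projection $E\sigma_0\mapsto\tau(E)\sigma_0$ in $\mathfrak N$. Since $\sigma_0$ is cyclic, $\mathfrak N$ contains all bounded operators.

*Step 3: product kernels.* Fix odd $A,A'$. By Kaplansky's density theorem, a bounded sequence of finite sums $Y\mapsto\sum GYG'$ converges strongly to $Y\mapsto A\,\tau(A'Y)$. By Step 1, each kernel $\tau(b(z)\,G\,b'(z')\,G')$ is in the closure of $\mathcal K$. Dominated convergence shows that

$$
\tau\big(Ab(z)\big)\,\tau\big(A'b'(z')\big)
$$

is in the closure too. It remains to show that the functions $\tau(Ab(z))$ span a dense subspace of $L^1((1+|t|)dz)$.

*Step 4: density.* Fix a site $y$ and unit packets $f^\pm\in\mathcal S_\pm$. Let $G_\pm=\psi(f^\pm_{-\ell})\psi(f^\pm_\ell)$, where the subscripts denote translations. These unitaries anticommute with $\sigma_y$ up to $O(\ell^{-\infty})$. For $A=\frac14G_+^\dagger G_-^\dagger\sigma_y$, it follows that $[G_+,[G_-,A]]=\sigma_y+O(\ell^{-\infty})$. By cyclicity and Eq. (4), uniformly in $z$,

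$$
\tau\big(Ab(z)\big)=\tau\big([G_+,[G_-,A]]\,\sigma(z)\big)=\delta_{jy}\Phi(t)+O(\ell^{-\infty}).
$$

For large $\ell$ and $|z|\ge\ell^2$, the bound $b(z)=O(|z|^{-\infty})$ is uniform in $\ell$. So the convergence as $\ell\to\infty$ also holds in the weighted $L^1$ norm.

The span is invariant under time shifts. Its closure therefore contains $\delta_{jy}\,\Phi*\chi$ for every Schwartz function $\chi$. Since $\hat\Phi$ is smooth and has no zeros, these convolutions include all functions of $t$ with smooth, compactly supported Fourier transform. Such functions are dense. ∎

## IV. Dressed densities

Let $\mathcal C$ be the space of finite sums

$$
\sum_i[G_i^{\rm in},B_i]+\sum_i[G_i^{\rm out},B_i'],\tag{S8}
$$

with $B_i,B_i'$ local and $G_i\in\mathcal G$ independent of $g$ and of the disorder. Call a multiplier $N$ *admissible* if $g[N,B]\in\mathcal C$ for every local $B$.

Admissible operators form a $*$-algebra, because $[NN',B]=[N,N'B]+[N',BN]$. Each $G^{\rm in}$ is admissible, and so are $K$ and $K'$ by the Jacobi identity. Hence the operators $Z$ of Lemma 2 are admissible.

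**Choice of constants.** Fix $\Lambda\ge W+|F|+t_h$ and a small $\eta>0$. In this section the constants in $O(\cdot)$ depend only on $\Lambda$, and so does the choice of $\eta$. Take two probability densities:

- $\kappa_0$, supported on $j=j'=0$ and $|t|,|t'|\le\eta^2$;
- $\kappa_1$, supported on $j=1$, $j'=0$ and $|t-\eta|,|t'|\le\eta^2$.

By Lemma 3, choose $k_0,k_1\in\mathcal K$ with $\|k_i-\kappa_i\|\le\eta^2$. This fixes finitely many packets. It thus fixes a speed $v>0$ that depends only on $\Lambda,t_b,\omega_0$.

For $F\ne0$, condition (S4) now holds for all small $g$. For $F=0$, take $\Lambda=W+t_b$. Then (S4) holds whenever $t_h<t_*=\min(t_b,v/5)$.

Lemma 2 provides local admissible operators $Z_0$ and $Z_1$ that converge to $Z[k_0]$ and $Z[k_1]$. Choose $g_0$ so that they are within $t_h\eta^2$ of these limits. Replace $Z_0$ by its Hermitian part.

**The limits.** Write $Z[k]=Z_d[k]+Z_o[k]$, where $Z_d$ is obtained by replacing each $n_j(t)$ by $n_j$. Then $Z_d[k]$ commutes with all $n_j$, and $\|Z_d[k]\|\le\|k\|$. Since $\|n_j(t)-n_j\|\le2t_h|t|$, we also have $\|Z_o[k]\|\le2t_h\|k\|$. Taylor's formula gives $n_1(\eta)n_0=i\eta t_h|1\rangle\langle0|+O(t_h\eta^2)$. Therefore

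$$
\begin{aligned}
Z_d[k_0]&=n_0+O(\eta^2),&Z_o[k_0]&=O(t_h\eta^2),\\
Z_d[k_1]&=O(\eta^2),&Z_o[k_1]&=i\eta t_h|1\rangle\langle0|+O(t_h\eta^2).
\end{aligned}\tag{S9}
$$

**The projection.** The spectrum of $Z_0$ lies near $\{0,1\}$. Define

$$
\tilde n_0=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}R_\zeta\,d\zeta,\qquad R_\zeta=(\zeta-Z_0)^{-1}.
$$

The same integral for the Hermitian part of $Z_d[k_0]$ gives a projection that commutes with $n_0$ and is at distance less than $1$ from it. That projection equals $n_0$. The resolvent identity then gives

$$
\tilde n_0=n_0+O(t_h\eta^2).\tag{S10}
$$

Projections at distance less than $1$ are unitarily equivalent, so ${\rm Tr}\,\tilde n_0=1$.

Replacing $Z_0$ by its approximations in $\mathfrak M_r$ shows that $R_\zeta-\zeta^{-1}$ is local, uniformly on the contour. So $\tilde n_0$ is local. It is admissible because

$$
[\tilde n_0,B]=\Big[Z_0,\ \frac1{2\pi i}\oint R_\zeta BR_\zeta\,d\zeta\Big].
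$$

The translate $\tilde n_1$ is built from packets with the same speeds, and has the same properties.

**The gradient.** By (S9) and (S10), the local admissible operator

$$
T=\frac{\tilde n_1Z_1\tilde n_0}{i\eta t_h}
$$

equals $|1\rangle\langle0|+O(\eta)$. Hence $T^\dagger T=\tilde n_0+O(\eta)$ and $TT^\dagger=\tilde n_1+O(\eta)$. For small $\eta$, $T$ therefore maps the range of $\tilde n_0$ bijectively onto that of $\tilde n_1$. The local operator

$$
T'=(T^\dagger T+1-\tilde n_0)^{-1}T^\dagger
$$

satisfies $T'T=\tilde n_0$ and $TT'=\tilde n_1$ exactly. Consequently,

$$
g(\tilde n_1-\tilde n_0)=g[T,T']\in\mathcal C .
$$

This is Eq. (7), with $\xi^{\rm in}$ and $\xi^{\rm out}$ the two sums in (S8). The approximations served only to open a spectral gap and to make $T$ invertible. They leave no error term in the identity, which is why the lower bound holds for arbitrarily long times.

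## V. Decay of correlations

Consider one term of $\xi^{\rm in}$. By cyclicity,

$$
{\rm Tr}\big(\alpha_{-s}(A)[G^{\rm in},B]\big)={\rm Tr}\big(G^{\rm in}[B,\alpha_{-s}(A)]\big).
$$

For $A=x$ this is justified because $B$ and $G^{\rm in}B$ are local and $\alpha_{-s}(x)=x+O(s)$.

Let $r=\lfloor vs/16\rfloor$. Replace $B$ by $B_r$, using the trace-norm bounds of Sec. I. Then replace $G^{\rm in}$ by $G_{-s}=\alpha_{-s}(G(s))$, using (S5). Both errors are $O(s^{-\infty})$. By invariance of the trace, what remains is

$$
{\rm Tr}\big(G(s)\,[\alpha_s(B_r),A]\big).\tag{S11}
$$

For $A=x$ this vanishes, since $G(s)$ commutes with $x$.

Now let $A$ be the sum of translates of a local operator, and put $R=\lceil3vs/4\rceil$. By (S2) and (S4), we may replace $\alpha_s(B_r)$ by $P_R\alpha_s(B_r)P_R$, with exponentially small error. Since $P_R$ commutes with $G(s)$, only $P_RAP_R$ then enters (S11). This operator lies within $O(s^{-\infty})$ of $\mathfrak M_{R+2r}$, and $R+2r\le vs$ for large $s$. By (S3), it commutes with $G(s)$ up to $O(s^{-\infty})$. So (S11) is $O(s^{-\infty})$.

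The proof for $\xi^{\rm out}$ is the same with time reversed. This establishes Eq. (8) and completes the proof of the Proposition.

## VI. Upper bound

Here $g$ is arbitrary, and we use (S2) with $u=2t_h\sinh1$. Let $r=\lceil C_1(1+t)\rceil$ with $C_1$ large. Let $E_r$ be the traceless part of $H_b$ restricted to $|j|<3r$. Its local terms are orthogonal, so $\tau(E_r^2)\le Cr$. Also $\|E_r\|\le Cr$. Direct differentiation gives

$$
\frac d{ds}\,\alpha_s\big(E_r(-s)+H_p+gV\big)=ig\,\alpha_s\big([V,E_r(-s)]-[V,H_b]\big).\tag{S12}
$$

For $0\le s\le t$, the right side multiplied by $P_r$ is exponentially small in $r$. Indeed, by (S2) the particle stays in $|x|<2r$ up to such an error, and there $[V,E_r]=[V,H_b]$. The difference $E_r(-s)-E_r$ is a time integral of freely evolved boundary terms at $|j|\approx3r$. By the Lieb–Robinson bound, its commutator with $\sigma_j$ is exponentially small for $|j|<2r$.

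Since $\|H_p+gV+Fx\|\le2t_h+W+g$, integrating (S12) gives

$$
F\Delta_tP_r=\big[\alpha_t(E_r(-t))-E_r+O(1)\big]P_r .
$$

Now take the norm $\|A\|_2=({\rm Tr}A^\dagger A)^{1/2}$. We have $\|E_rP_r\|_2^2\le2r\,\tau(E_r^2)\le Cr^2$. Using (S2) once more,

$$
\|\alpha_t(E_r(-t))P_r\|_2=\|E_r(-t)\,\alpha_{-t}(P_r)\|_2\le\|E_r(-t)P_{2r}\|_2+O(1)\le Cr .
$$

Thus $F^2\|\Delta_tP_r\|_2^2\le Cr^2$. By stationarity, $\mathbb E\|\Delta_tP_r\|_2^2=(2r-1)M_F(t)$. Hence $F^2M_F(t)\le C(1+t)$, with $C$ independent of $F$. This proves part (ii) of the Theorem. ∎
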